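\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\newcommand{\N}{\mathcal N(e)}
\newcommand{\SIN}{\mathrm{SIN}}
\DeclareMathOperator{\LUC}{LUC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cf}{cf}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\title{Sharp local and quantitative forms of the equality FSIN $=$ SIN}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22A05; Secondary 54E15, 54H11}
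\keywords{Functionally balanced group, SIN group, Itzkowitz problem,
  neutral subset, thin subset}

\begin{document}
\begin{abstract}
A subset $A$ of a topological group is neutral if each identity
neighbourhood $V$ admits an identity neighbourhood $U$ with
$UA\subseteq AV$, and thin if one can achieve $Ua\subseteq aV$ for all
$a\in A$. We prove that, in an arbitrary topological group, a symmetric set
$A$ is thin if and only if all subsets of $A^2$ are neutral. Neither the
square nor the symmetry can be omitted. For subgroups and for open sets, the
subsets of $A$ suffice. When $A$ is the whole group, this is the theorem of
Peng, Xie and Yang that functionally balanced groups are SIN. We also show
that the bounded uniformly continuous functions produce the coarsest SIN
refinement of any group topology in two steps, and that one step is not
always enough.
\end{abstract}
\maketitle

\section{Introduction}

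Throughout, $G$ is a Hausdorff topological group, $e$ is its identity, and
$\N$ is the filter of neighbourhoods of $e$. Two points $x,y$ are close in
the left uniformity when $x^{-1}y$ is near $e$, and in the right uniformity
when $xy^{-1}$ is near $e$. We write $\LUC(G)$ for the space of bounded real
functions that are uniformly continuous for the left uniformity. One calls
$G$ a \emph{SIN} group if the two uniformities are equal, and
\emph{functionally balanced}, or \emph{FSIN}, if all members of $\LUC(G)$
are also right uniformly continuous. SIN groups are clearly FSIN, and the
question of the converse is known as the Itzkowitz problem.

The converse was first obtained for special classes: for locally compact
groups by Itzkowitz, Milnes and Protasov, for almost metrizable groups by
Protasov (see the survey~\cite{BT07}), for locally connected groups by
Megrelishvili, Nickolas and Pestov~\cite{MNP97}, and for groups of finite
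exponent by Bareche and Bouziad~\cite{BB10}. Peng, Xie and Yang settled the
$\omega$-narrow case in~\cite{PXYa} and then the general case.

\begin{theorem}[\cite{PXYb}]\label{thm:PXY}
The classes of FSIN groups and of SIN groups are equal.
\end{theorem}

Both properties make sense for subsets. A set $A\subseteq G$ is
\emph{neutral} if each $V\in\N$ admits $U\in\N$ with $UA\subseteq AV$, and
\emph{hereditarily neutral} if all its subsets are neutral. It is
\emph{thin} if each $V\in\N$ admits $U\in\N$ with
\[
 a^{-1}Ua\subseteq V\qquad(a\in A).
\]
Our neutral sets are the left neutral sets of~\cite{PXYb}, and our thin sets
are the right thin sets of~\cite{PXYa}. By the Protasov--Saryev criterion,
recalled in Lemma~\ref{lem:basic}(iv), Theorem~\ref{thm:PXY} says that the
set $G$ is thin whenever it is hereditarily neutral.

Some local results are known inside FSIN groups. Bouziad and Troallic showed
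that Roelcke-discrete subsets of such a group are thin, and that an FSIN
group with a thin identity neighbourhood is SIN; see
\cite[Lemmas~3.2 and~3.3]{BB10}. Countable left uniformly discrete sets were
treated in~\cite{PXYa}. On the other hand, Hingano~\cite{Hingano} showed
that the analogue of Theorem~\ref{thm:PXY} for coset spaces is false.

We prove the following two theorems, in which nothing is assumed about $G$.

\begin{theorem}\label{thm:square}
For a nonempty subset $A=A^{-1}$ of a topological group $G$, the following
are equivalent:
\begin{enumerate}
\item $A$ is thin;
\item $A^2$ is hereditarily neutral;
\item $\sup_{x\in A^2}|f(ux)-f(x)|\to0$ as $u\to e$, for each $f\in\LUC(G)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:open}
Let $A$ be a subgroup or an open subset of a topological group. Then $A$ is
thin if and only if it is hereditarily neutral.
\end{theorem}

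The case $A=G$ of either statement is Theorem~\ref{thm:PXY}, which is not
used in our proofs. Note that thinness of a subgroup is a statement about
the neighbourhoods of the ambient group, so Theorem~\ref{thm:open} has
content even for discrete subgroups.

These results are sharp. Theorem~\ref{thm:square} fails with $A$ in place of
$A^2$ (Example~\ref{ex:exponent}). It also fails without symmetry, whichever
power of $A$ is used, because a hereditarily neutral subsemigroup need not
be thin (Example~\ref{ex:semigroup}). For open sets, neutrality in $G$
cannot be replaced by a comparison of the two induced uniformities
(Example~\ref{ex:induced}).

Our third theorem extends Theorem~\ref{thm:PXY} in another direction. Given
a group topology $\tau$ on $G$, let $\tau^{\SIN}$ be the coarsest SIN group
topology finer than $\tau$. Let $\tau^+$ be the coarsest group topology for
which all members of $\LUC(G,\tau)$ are right uniformly continuous, and put
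$\tau^{++}=(\tau^+)^+$. Then $(G,\tau)$ is FSIN exactly when $\tau^+=\tau$,
and SIN exactly when $\tau^{\SIN}=\tau$. Thus Theorem~\ref{thm:PXY}
identifies the fixed points of the operation $\tau\mapsto\tau^+$. We show
that a fixed point is always reached in two steps.

\begin{theorem}\label{thm:two}
Every group topology $\tau$ satisfies $\tau^{++}=\tau^{\SIN}$.
\end{theorem}

One step does not suffice, even for second countable locally compact groups
(Example~\ref{ex:onestep}).

Section~\ref{sec:prelim} contains the elementary tools.
Section~\ref{sec:main} proves the three theorems in turn, each followed by
the examples that limit it. For Theorem~\ref{thm:square} we take a non-thin
set $C$ of least cardinality and encode a well-ordering by a subset of
$C^{-1}C$. This argument differs from that of~\cite{PXYb}, which places
markers in a neighbourhood of each point and so needs sets outside $A^2$.
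The proofs for open sets and of Theorem~\ref{thm:two} do use the marker idea
of~\cite{PXYa,PXYb}. All proofs and examples are in ZFC.

\section{Definitions and preliminary results}\label{sec:prelim}

By a \emph{pseudometric} we always mean a continuous left-invariant
pseudometric on $G$. For a pseudometric called $d$, we put
$B_r=\{g:d(e,g)<r\}$. Thus $d(x,Y)<r$ if and only if $x\in YB_r$, and
$d(ux,x)<r$ if and only if $x^{-1}ux\in B_r$. Each $V\in\N$ contains the
open unit ball of some pseudometric~\cite[Theorem~3.3.9]{AT08}. By taking a
maximum, we can make this pseudometric dominate any given one.

A set is \emph{$d$-separated} if its distinct points are at distance at
least $1$. An open ball of radius $1/2$ contains at most one point of such a
set.

\begin{lemma}\label{lem:basic}
The following hold in every topological group.
\begin{enumerate}
\item Finite sets are thin, a product of two thin sets is thin, and thin
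sets are hereditarily neutral.
\item Hereditary neutrality passes to subsets, finite unions, and left and
right translates.
\item If each $V\in\N$ admits a hereditarily neutral set $E$ with
$A\subseteq EV$, then $A$ is hereditarily neutral.
\item A nonempty set $A$ is hereditarily neutral if and only if
$\sup_{x\in A}|f(ux)-f(x)|\to0$ as $u\to e$, for each $f\in\LUC(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate from the definitions and the continuity of
conjugation. For (iii), let $Y\subseteq A$, take a symmetric $V$ and a
corresponding $E$, and put $Y'=E\cap YV$. Then $Y\subseteq Y'V$. If
$UY'\subseteq Y'V$, we get $UY\subseteq Y'V^2\subseteq YV^3$.

For (iv), let $A$ be hereditarily neutral, $f\in\LUC(G)$ and
$\varepsilon>0$. Split $A$ into finitely many sets $A_i$ on which $f$
oscillates by less than $\varepsilon$. Take $V\in\N$ with
$|f(xv)-f(x)|<\varepsilon$ for $x\in G$ and $v\in V$, and then $U\in\N$ with
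$UA_i\subseteq A_iV$ for all $i$. Then $|f(ux)-f(x)|<2\varepsilon$ for
$u\in U$ and $x\in A$. Conversely, for a nonempty $Y\subseteq A$ and a
pseudometric $d$, the condition for $f=\min\{1,d(\cdot,Y)\}$ gives $U\in\N$
with $UY\subseteq YB_1$.
\end{proof}

If $C$ is a maximal $d$-separated subset of a set $E$, then
$E\subseteq CB_1$, and the triangle inequality gives
\begin{equation}\label{eq:net}
 d(uc,c)<1\ \text{ for all }c\in C
 \quad\Longrightarrow\quad
 d(ux,x)<3\ \text{ for all }x\in E.
\end{equation}
This reduction to separated sets is due to Itzkowitz;
see~\cite[Lemma~2]{Hernandez00}. We combine it with a minimal choice of
cardinality.

\begin{lemma}\label{lem:minimal}
If $A\subseteq G$ is not thin, then there are a pseudometric $d$ and a
$d$-separated set $C\subseteq A$ of infinite cardinality $\lambda$ such that
\begin{enumerate}
\item every subset of $A$ of cardinality less than $\lambda$ is thin;
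\item every $U\in\N$ contains some $u$ with $d(uc,c)\ge1$ for some $c\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\subseteq A$ be a non-thin set of least cardinality $\lambda$. Then
$\lambda$ is infinite and (i) holds. Let $V\in\N$ witness that $E$ is not
thin, take $d$ with $B_3\subseteq V$, and let $C$ be a maximal $d$-separated
subset of $E$. Now (ii) follows from~\eqref{eq:net}. In particular $C$ is
not thin, so $|C|=\lambda$.
\end{proof}

The local permutations in the next lemma are those of~\cite{PXYa,PXYb}.

\begin{lemma}\label{lem:perm}
Let $C$ be $d$-separated, and let $W_0$ be a symmetric set containing $e$
with $W_0C\subseteq CB_{1/3}$. For $u\in W_0$ and $c\in C$, let
$\varphi_u(c)$ be the unique point of $C$ with $d(uc,\varphi_u(c))<1/3$.
\begin{enumerate}
\item If $u,v,uv\in W_0$, then $\varphi_{uv}=\varphi_u\varphi_v$. In
particular, $\varphi_u$ is a permutation of $C$ with inverse
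$\varphi_{u^{-1}}$.
\item If $Y\subseteq C$, $U\subseteq W_0$ is symmetric and
$UY\subseteq YB_{1/3}$, then $\varphi_u(Y)=Y$ for all $u\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consecutive terms of the sequence $\varphi_{uv}(c)$, $uvc$,
$u\varphi_v(c)$, $\varphi_u\varphi_v(c)$ are at distance less than $1/3$.
The first and last terms lie in $C$, so they are equal. Since $\varphi_e$ is
the identity, (i) follows. In (ii), uniqueness gives
$\varphi_u(Y)\subseteq Y$ and $\varphi_{u^{-1}}(Y)\subseteq Y$.
\end{proof}

Finally, we describe the topologies in Theorem~\ref{thm:two}. A base of
$\tau^{\SIN}$ at $e$ is formed by the sets $\bigcap_{g\in G}gVg^{-1}$, where
$V$ is a $\tau$-neighbourhood of $e$. A subbase of $\tau^+$ at $e$ is formed
by the sets
\[
 N(f,\varepsilon)=\Bigl\{u:\sup_{x\in G}|f(ux)-f(x)|<\varepsilon\Bigr\},
 \qquad f\in\LUC(G,\tau),\quad\varepsilon>0.
\]
These do define a group topology, namely the strong operator topology of the
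isometric action of $G$ on $\LUC(G,\tau)$ by left translations.

\begin{lemma}\label{lem:plus}
For each $Y\subseteq G$ and each $\tau$-neighbourhood $V$ of $e$, there is a
$\tau^+$-neighbourhood $U$ of $e$ with $UY\subseteq YV$. Moreover,
$\tau\subseteq\tau^+\subseteq\tau^{++}\subseteq\tau^{\SIN}$.
\end{lemma}

\begin{proof}
We may assume $Y\ne\varnothing$. Take $d$ with $B_1\subseteq V$, put
$f=\min\{1,d(\cdot,Y)\}$, and let $U=N(f,1)$. The case $Y=\{e\}$ gives
$\tau\subseteq\tau^+$. The identity $f(ux)=f(x\cdot x^{-1}ux)$ gives
$\tau^+\subseteq\tau^{\SIN}$. Hence $(\tau^+)^{\SIN}=\tau^{\SIN}$, and it
remains to apply these two inclusions to $\tau^+$.
\end{proof}

\section{Main results}\label{sec:main}

We begin with a criterion for thinness. Its proof uses the triangular
construction familiar from the study of functions that are not weakly almost
periodic (compare~\cite{MPU01}). Making a set rigid by prescribing the
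quotients $x^{-1}y$ is in the spirit of Babai's work on Cayley
digraphs~\cite{Babai78}.

\begin{lemma}\label{lem:rigid}
Let $C$ be an infinite $d$-separated set such that $C^{-1}C$ is hereditarily
neutral and
\begin{equation}\label{eq:columns}
 d(x^{-1}y,x'^{-1}y)\ge1\qquad(x,x',y\in C,\ x\ne x').
\end{equation}
Then there is $U\in\N$ with $d(uc,c)<1$ for all $u\in U$ and $c\in C$.
\end{lemma}

\begin{proof}
Put $\lambda=|C|$, and list the ordered pairs of distinct points of $C$ as
$(p_\xi,q_\xi)$, $\xi<\lambda$. We construct injective sequences
$(w_\xi)_{\xi<\lambda}$ and $(z_\xi)_{\xi<\lambda}$ in $C$ such that the
sets
\begin{align*}
 R_1&=\{p_\xi^{-1}w_\xi:\xi<\lambda\},&
 S_1&=\{q_\xi^{-1}w_\xi:\xi<\lambda\},\\
 R_2&=\{z_\eta^{-1}w_\xi:\eta<\xi<\lambda\},&
 S_2&=\{z_\eta^{-1}w_\xi:\xi\le\eta<\lambda\}
\end{align*}
satisfy $d(R_i,S_i)\ge1/2$ for $i=1,2$.

At stage $\xi$, fewer than $\lambda$ elements of these four sets have been
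defined. First choose a new $w_\xi$ so that $p_\xi^{-1}w_\xi$,
$q_\xi^{-1}w_\xi$ and the points $z_\eta^{-1}w_\xi$, $\eta<\xi$, are at
distance at least $1/2$ from all earlier elements. Each of the fewer than
$\lambda$ requirements excludes at most one point, because $C$ is separated
and $d$ is left invariant. Next choose a new $z_\xi$ so that the points
$z_\xi^{-1}w_\eta$, $\eta\le\xi$, are at distance at least $1/2$ from all
elements defined so far, including those just added. Again each requirement
excludes at most one point, now by~\eqref{eq:columns}. The only members of
$R_i$ and $S_i$ that are defined simultaneously are $p_\xi^{-1}w_\xi$ and
$q_\xi^{-1}w_\xi$, and \eqref{eq:columns} applies to them. This completes
the construction.

Take a symmetric $L\in\N$ with $L\subseteq B_{1/4}$ and
$LR_i\subseteq R_iB_{1/4}$ for $i=1,2$. The set $C$ lies in a translate of
$C^{-1}C$, so it is hereditarily neutral. Take a symmetric $U\in\N$ such
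that $UY\subseteq YL$ for each of the three sets $Y=C$,
$\{z_\xi:\xi<\lambda\}$ and $\{w_\xi:\xi<\lambda\}$. We apply
Lemma~\ref{lem:perm} with $W_0=U$.

Fix $u\in U$, and write $ux=\varphi_u(x)h_x$ with $h_x\in L$ for $x\in C$.
Then
\[
 \varphi_u(x)^{-1}\varphi_u(y)=h_x(x^{-1}y)h_y^{-1}.
\]
Since $LR_iL\subseteq R_iB_{1/2}$, it follows that
\begin{equation}\label{eq:relation}
 x^{-1}y\in R_i\quad\Longrightarrow\quad
 \varphi_u(x)^{-1}\varphi_u(y)\notin S_i\qquad(x,y\in C).
\end{equation}
There are permutations $\alpha,\beta$ of $\lambda$ with
$\varphi_u(z_\eta)=z_{\alpha(\eta)}$ and $\varphi_u(w_\xi)=w_{\beta(\xi)}$.
By~\eqref{eq:relation} with $i=2$, used for both $u$ and $u^{-1}$,
\[
 \eta<\xi\quad\Longleftrightarrow\quad\alpha(\eta)<\beta(\xi).
\]
Hence $\eta<\xi$ implies $\beta(\eta)\le\alpha(\eta)<\beta(\xi)$. An
increasing permutation of an ordinal is the identity, so $\varphi_u$ fixes
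every $w_\xi$. If $\varphi_u$ moved a point, we would have
$\varphi_u(p_\xi)=q_\xi$ for some $\xi$. This contradicts
\eqref{eq:relation} with $i=1$, $x=p_\xi$ and $y=w_\xi$. Thus $\varphi_u$ is
the identity.
\end{proof}

The next two lemmas will give~\eqref{eq:columns}. They share the following
data.

\smallskip
\noindent\textbf{Setting.} The set $A$ is symmetric and not thin, and $A^2$
is hereditarily neutral. Then $A$ is hereditarily neutral too, since it lies
in a translate of $A^2$. We take $d$, $C$ and $\lambda$ from
Lemma~\ref{lem:minimal}, and put $\Gamma=\langle C\rangle$. Thus
$|\Gamma|=\lambda$.

\begin{lemma}\label{lem:support}
In this setting, each $O\in\N$ admits a pseudometric $\rho$ and a
$\rho$-separated set $D\subseteq A$ such that
\[
 |\{x\in D:\rho(gx,x)\ge1\}|=\lambda\qquad(g\in\Gamma\setminus O).
\]
\end{lemma}

\begin{proof}
We may assume $\Gamma\not\subseteq O$. Take a symmetric $P\in\N$ with
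$P^3\subseteq O$. Let $F\subseteq C$ be maximal such that $b'b^{-1}\notin P$
for distinct $b,b'\in F$. Then $C\subseteq PF$. We shall find $Q\in\N$ such
that, for $D=C$ or for $D=F^{-1}$,
\begin{equation}\label{eq:support}
 |\{x\in D:x^{-1}gx\notin Q\}|=\lambda\qquad(g\in\Gamma\setminus O).
\end{equation}
Any $\rho\ge d$ whose open unit ball lies in $P\cap Q$ is then as required.

\textbf{Case 1:} $|F|<\lambda$.
The set $F^{-1}\subseteq A$ is thin, so there is $Q\in\N$ with
$bQb^{-1}\subseteq P$ for all $b\in F$. Let $x=pb\in C$, where $p\in P$ and
$b\in F$. Then $xQx^{-1}\subseteq P^3\subseteq O$. Hence
\eqref{eq:support} holds for $D=C$.

\textbf{Case 2:} $|F|=\lambda$.
Take a pseudometric $\delta\ge d$ whose open unit ball lies in $O$. List
$\Gamma\setminus O$ as $(g_\xi)_{\xi<\lambda}$, with each element occurring
$\lambda$ times. We colour points of $F$ by $0$ and $1$ recursively, at most
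two at each stage. At stage $\xi$, pick an uncoloured $b_\xi\in F$. At most
one $b\in F$ satisfies $\delta(b_\xi g_\xi,b)<1/2$, and such a $b$ differs
from $b_\xi$ because $g_\xi\notin O$. If there is no such $b$, colour
$b_\xi$ arbitrarily. Otherwise, colour $b$ if it is still uncoloured, and
give $b_\xi$ the other colour.

Let $F_0,F_1$ be the colour classes. By construction,
\[
 b_\xi\in F_i\quad\Longrightarrow\quad\delta(b_\xi g_\xi,F_i)\ge1/2.
\]
Both classes are neutral, so there is $Q\in\N$ with $\delta(qb,F_i)<1/2$ for
all $q\in Q$, $b\in F_i$ and $i=0,1$. Therefore
$b_\xi g_\xi b_\xi^{-1}\notin Q$ for every $\xi$. The points $b_\xi$ are
distinct, and \eqref{eq:support} holds for $D=F^{-1}$.
\end{proof}

\begin{lemma}\label{lem:relative}
In the same setting, each $O\in\N$ admits $U\in\N$ such that
\[
 a^{-1}(U\cap\Gamma)a\subseteq O\qquad(a\in C\cup C^{-1}).
\]
\end{lemma}

\begin{proof}
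Take $\rho$ and $D$ from Lemma~\ref{lem:support}. Let $(u_\xi,a_\xi)$,
$\xi<\nu$, list all pairs in $\Gamma\times(C\cup C^{-1})$ with
$a_\xi^{-1}u_\xi a_\xi\notin O$, where $\nu\le\lambda$. The set
\[
 D_\xi=\{y\in a_\xi D:\rho(u_\xi y,y)\ge1\}\subseteq A^2
\]
is $\rho$-separated. It has cardinality $\lambda$, by
Lemma~\ref{lem:support} for $g=a_\xi^{-1}u_\xi a_\xi$. Choose
$y_\xi\in D_\xi$ recursively so that
\[
 \rho(y_\xi,u_\eta y_\eta)\ge1/2
 \quad\text{and}\quad
 \rho(y_\xi,u_\xi^{-1}y_\eta)\ge1/2\qquad(\eta<\xi).
\]
This is possible because each $\eta$ excludes at most two points of $D_\xi$.
The set $Y=\{y_\xi:\xi<\nu\}$ satisfies $\rho(u_\xi y_\xi,Y)\ge1/2$ for all
$\xi$. As $Y$ is neutral, there is $U\in\N$ with $\rho(uy,Y)<1/2$ for all
$u\in U$ and $y\in Y$. No $u_\xi$ belongs to $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
By Lemma~\ref{lem:basic}, (i) implies (ii), and (ii) is equivalent to (iii).
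Suppose that (ii) holds and (i) fails, so that we are in the above setting.
Lemma~\ref{lem:relative} gives a neighbourhood $U_1$ for $O=B_1$, and then a
neighbourhood $U_2$ for $O=U_1$. Let $x,x',y\in C$, and put
\[
 v=(x^{-1}y)^{-1}(x'^{-1}y)=y^{-1}xx'^{-1}y\in\Gamma.
\]
If $v\in U_2$, then $xx'^{-1}=yvy^{-1}\in U_1\cap\Gamma$. It follows that
$x'^{-1}x=x^{-1}(xx'^{-1})x\in B_1$, and so $x=x'$.

Thus \eqref{eq:columns} holds for any pseudometric $d'\ge d$ whose open unit
ball lies in $U_2$. Also $C^{-1}C\subseteq A^2$. Lemma~\ref{lem:rigid},
applied to $d'$, gives $U\in\N$ with $d(uc,c)\le d'(uc,c)<1$ for all
$u\in U$ and $c\in C$. This contradicts Lemma~\ref{lem:minimal}(ii).
\end{proof}

\begin{corollary}\label{cor:approx}
Let $A=A^{-1}$ satisfy $A^2\subseteq FA$ for a finite set $F$. Then $A$ is
thin if and only if it is hereditarily neutral.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:square} with parts (i) and (ii) of
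Lemma~\ref{lem:basic}.
\end{proof}

In the next two examples, $S$ is the group of finitely supported
permutations of $\omega$, and $a_k$ is the transposition $(0\ k)$, $k\ge1$.
If $u\in S$ fixes $0$, and $k,l\ge1$ are distinct, then
\begin{equation}\label{eq:transp}
 ua_k=a_{u(k)}u,\qquad a_k(k\ l)a_k=a_l.
\end{equation}

\begin{example}\label{ex:exponent}
\emph{A symmetric hereditarily neutral set need not be thin.}
Give $S$ the group topology in which the setwise stabilizers of the subsets
of $\omega$ form a subbase at $e$. This topology is studied
in~\cite[Section~3]{Bouziad19}. Put $A=\{a_k:k\ge1\}$. Let
$Y=\{a_k:k\in I\}$ and $V\in\N$. By~\eqref{eq:transp}, $uY\subseteq YV$
whenever $u\in V$ stabilizes $\{0\}$ and $I$. So $A$ is hereditarily
neutral. Every identity neighbourhood contains a transposition $(k\ l)$ with
$k,l\ge1$, and its conjugate by $a_k$ lies outside the open stabilizer of
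$0$. Hence $A$ is not thin.
\end{example}

\begin{example}\label{ex:semigroup}
\emph{A hereditarily neutral subsemigroup need not be thin.}
Let $K=\bigoplus_{i\in\mathbb Z}S$ and $G=K\rtimes\langle t\rangle$, where
$(t^{-1}vt)_i=v_{i+1}$ for $v\in K$. Identify $S$ with the summand of index
$0$. Call a sequence $\pi=(\pi_i)_{i\in\mathbb Z}$ of finite partitions of
$\omega$ \emph{admissible} if, for some integer $r\ge1$,
\[
 |\pi_i|=1\quad(i<-r),\qquad
 \log_2|\pi_i|\le(|i|+2)^r\quad(i\in\mathbb Z).
\]
Let $V_\pi$ consist of all $v\in K$ such that each $v_i$ stabilizes every
cell of $\pi_i$. This family of subgroups is closed under finite
intersections and conjugation, and has trivial intersection. So it is a base
at $e$ of a Hausdorff group topology on $G$.

The set $E=\{t^na_k:n,k\ge1\}$ is hereditarily neutral. Indeed, let
$Y\subseteq E$ and let $\pi$ be admissible. Let $\pi'_i$ be the common
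refinement of all $\pi_j$, $j<i$, further split when $i\ge1$ by the sets
$\{0\}$ and $\{k:t^ia_k\in Y\}$. Then $\pi'$ is admissible. For
$u\in V_{\pi'}$ and $t^na_k\in Y$, we have $v=t^{-n}ut^n\in V_\pi$, and
\eqref{eq:transp} gives $ut^na_k=t^na_{u_n(k)}v\in YV_\pi$.

Let $\Sigma$ be the monoid generated by
$A=\{t^na_k:n\ge1,\ 1\le k\le2^{2^n}\}$. Each element of $\Sigma$ has the
form $t^lw$, where $l\ge0$ and $w\in K$ is supported on indices $i\le0$.
Call $l$ its weight. Fix an admissible $\pi$ with constant $r$, and let $F$
be the finite set of elements of $\Sigma$ of weight at most $r$. Any
$b\in\Sigma\setminus F$ can be written as $b=(t^lw)af$, where
$t^lw\in\Sigma$, $a\in A$, $f\in F$, and $af$ has weight greater than $r$.
Then $w'=(af)^{-1}w(af)$ is supported on indices $i<-r$, so
$b=(t^la)fw'\in EFV_\pi$. Hence $\Sigma\subseteq(F\cup EF)V_\pi$, and
$\Sigma$ is hereditarily neutral by Lemma~\ref{lem:basic}.

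For any admissible $\pi$ and all large $n$, two distinct numbers
$k,l\in\{1,\dots,2^{2^n}\}$ lie in one cell of $\pi_n$. Then
$u=t^n(k\ l)t^{-n}\in V_\pi$, while $(t^na_k)^{-1}u(t^na_k)=a_l$ lies
outside the open subgroup $\{v\in K:v_0(0)=0\}$. So $\Sigma$ is not thin.
\end{example}

We turn to open sets. An open set need not contain a uniform neighbourhood
of a given separated subset, so the marker at each point must be found in a
neighbourhood that depends on that point.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Subgroups are covered by Corollary~\ref{cor:approx}, and thin sets are
hereditarily neutral. Suppose that $A$ is open and hereditarily neutral, but
not thin. Take $a\in A$ and a symmetric $P\in\N$ with $aP^2\subseteq A$.
Then $P^2$ is hereditarily neutral, so $P$ is thin by
Theorem~\ref{thm:square}.

Take $d$ and $C=\{c_\xi:\xi<\lambda\}$ from Lemma~\ref{lem:minimal}, where
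the enumeration is injective. Choose a symmetric $W\in\N$ with
\[
 W\subseteq P,\qquad W^2\subseteq B_{1/3},\qquad W^2C\subseteq CB_{1/3},
\]
and apply Lemma~\ref{lem:perm} with $W_0=W^2$. We recursively choose
$m_\xi\in W\cap c_\xi^{-1}A$ and $x_\xi,y_\xi\in C$ such that
$\varphi_{m_\xi}(x_\xi)=y_\xi\ne x_\xi$ and $\varphi_{m_\xi}$ fixes the set
$T_\xi=\{x_\eta,y_\eta:\eta<\xi\}$ pointwise. Since $|T_\xi|<\lambda$, the
set $T_\xi$ is thin, so $\varphi_u$ fixes it pointwise for all $u$ near $e$.
As $W\cap c_\xi^{-1}A\in\N$, Lemma~\ref{lem:minimal}(ii) permits the choice.

Both $x_\xi$ and $y_\xi$ are moved by $\varphi_{m_\xi}$, so all the chosen
points are distinct. Put $Z=\{x_\xi:\xi<\lambda\}$. For $\eta<\xi$, the
point $y_\eta$ lies outside $Z$ and is fixed by $\varphi_{m_\xi}$. Thus
\begin{equation}\label{eq:distinct}
 y_\eta\in\varphi_{m_\eta}(Z)\setminus\varphi_{m_\xi}(Z)\qquad(\eta<\xi).
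\end{equation}

Put $M=\{c_\xi m_\xi:\xi<\lambda\}\subseteq A$. Using neutrality of $Z$,
thinness of $P$, and neutrality of $C$ and $M$, choose in turn $Q,L,U\in\N$
inside $W$ such that
\[
 \varphi_q(Z)=Z\ \ (q\in Q),\qquad m^{-1}Lm\subseteq Q\ \ (m\in P),\qquad
 UC\subseteq CL,\qquad UM\subseteq MQ.
\]
Let $u\in U$ and $\xi<\lambda$, and write $uc_\xi=c_\eta h$ with $h\in L$.
There are $q,q'\in Q$ and $\zeta<\lambda$ with
\[
 c_\eta m_\xi q=c_\eta hm_\xi=uc_\xi m_\xi=c_\zeta m_\zeta q'.
\]
Since $W^2\subseteq B_{1/3}$, we get $\zeta=\eta$, and therefore
$m_\xi q=m_\eta q'$. Hence $\varphi_{m_\xi}(Z)=\varphi_{m_\eta}(Z)$, and
\eqref{eq:distinct} forces $\eta=\xi$. So $d(uc,c)<1$ for all $u\in U$ and
$c\in C$, contrary to Lemma~\ref{lem:minimal}(ii).
\end{proof}

\begin{example}\label{ex:induced}
\emph{The left and right uniformities induced on an open set can differ and
yet have the same bounded uniformly continuous functions.}
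Let $C_j$, $j<\omega$, be disjoint sets with $|C_j|=\beth_j$. Let $H_j$ be
the $\mathbb F_2$-vector space with basis $C_j$, and topologize
$H=\bigoplus_jH_j$ by the subgroups of index less than $\beth_\omega$. An
element $h\in H$ acts on the disjoint union $X$ of the spaces $H_j$ by
adding $h_j$ on $H_j$. Point stabilizers are open, so
$G=\mathbb F_2^{(X)}\rtimes H$ is a topological group with $H$ as an open
subgroup. Let $s_j\in\mathbb F_2^{(X)}$ be the basis vector at the zero of
$H_j$, and consider the open set
\[
 A=\{hs_j:j<\omega,\ h\in H,\ h_j\in C_j\}.
\]
For an open subgroup $U$ of $H$,
\begin{align*}
 h's_i\in Uhs_j&\iff i=j\text{ and }h'-h\in U,\\
 h's_i\in hs_jU&\iff i=j,\ h'-h\in U\text{ and }h'_j=h_j.
\end{align*}
So the left uniformity on $A$ is finer than the right one. It is strictly
finer, because for large $j$ two distinct points of $C_j$ are congruent
modulo $U$.

A bounded left uniformly continuous function on $A$ is a uniform limit of
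functions of the form $f(hs_j)=\theta_{h_j}(h+Q)$. Here $Q$ is an open
subgroup of $H$, and the $\theta_c$, $c\in\bigcup_jC_j$, belong to the set
$\Theta$ of maps from $H/Q$ into a fixed finite set of reals. We have
$|\Theta|<\beth_\omega$. Hence the linear map
$\psi:H\to\mathbb F_2^{(\omega\times\Theta)}$ that sends $c\in C_j$ to the
basis vector $(j,\theta_c)$ has open kernel. If $hs_j,h's_j\in A$ and
$h'-h\in Q\cap\ker\psi$, then $\theta_{h_j}=\theta_{h'_j}$, and so
$f(hs_j)=f(h's_j)$. Thus $f$ is right uniformly continuous on $A$.
\end{example}

It remains to prove Theorem~\ref{thm:two}. We fix new data.

\smallskip
\noindent\textbf{Setting.} Let $d$ be a pseudometric on $(G,\tau)$, and let
$C$ be a maximal $d$-separated subset of $G$. By Lemma~\ref{lem:plus}, there
is a symmetric $\tau^+$-neighbourhood $W$ of $e$ with
\[
 W^{10}\subseteq B_{1/3},\qquad W^{10}C\subseteq CB_{1/3}.
\]
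Apply Lemma~\ref{lem:perm} with $W_0=W^{10}$. For $M\subseteq W^{10}$,
$c\in C$ and $Z\subseteq C$, write
\[
 M\cdot c=\{\varphi_m(c):m\in M\},\qquad M[Z]=\{\varphi_m(Z):m\in M\}.
\]
Thus $M[Z]$ is a family of subsets of $C$. Put
$\kappa=\sup_{c\in C}|W\cdot c|$; this cardinal may be finite.
\smallskip

We need $\kappa$ markers that can already be told apart in $\tau^+$. The
alternative between Cases 2 and 3 below, including the use of K\"onig's
theorem, comes from~\cite{PXYb}. The new point is that it can be applied to
many distant parts of $C$ at once, without refining the topology again.

\begin{lemma}\label{lem:markers}
There are symmetric $\tau^+$-neighbourhoods $L,Q\subseteq W$ of $e$ and
nonempty sets $M_\alpha\subseteq W^4$, $\alpha<\kappa$, such that for all
$h\in L$,
\[
 hM_\beta\subseteq M_\alpha Q\ \text{ and }\
 h^{-1}M_\alpha\subseteq M_\beta Q
 \quad\Longrightarrow\quad\alpha=\beta.
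\]
\end{lemma}

\begin{proof}
We first find points $c_j\in C$ and sets $Y_j$ with
$c_j\in Y_j\subseteq W^4\cdot c_j$ such that
\begin{equation}\label{eq:far}
 \sup_j|Y_j|\ge\kappa,\qquad
 \varphi_u(Y_i)\cap Y_j=\varnothing\quad(u\in W,\ i\ne j).
\end{equation}
If $|W^4\cdot c|\ge\kappa$ for some $c$, the single set $W^4\cdot c$
suffices. Otherwise the supremum defining $\kappa$ is not attained, so
$\kappa$ is the supremum of cardinals $\kappa_j<\kappa$, $j<\cf(\kappa)$.
Choose $c_j$ recursively for $j<\cf(\kappa)$ with
\[
 |W\cdot c_j|>\max\Bigl\{\kappa_j,\ \sup_{i<j}|W^4\cdot c_i|\Bigr\};
\]
the right side is less than $\kappa$. Put $Y_j=W\cdot c_j$. If disjointness
in~\eqref{eq:far} failed, we would have $c_j\in W^3\cdot c_i$ for some
$i<j$. Then $W\cdot c_j\subseteq W^4\cdot c_i$, contrary to the choice of
$c_j$.

For any sets $Z_j\subseteq Y_j$, condition~\eqref{eq:far} gives
\begin{equation}\label{eq:stabilizer}
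 \{u\in W:\varphi_u(Z_j)=Z_j\text{ for all }j\}
 =\Bigl\{u\in W:\varphi_u\Bigl(\bigcup_jZ_j\Bigr)=\bigcup_jZ_j\Bigr\}.
\end{equation}
By Lemmas~\ref{lem:plus} and~\ref{lem:perm}, this set is a symmetric
$\tau^+$-neighbourhood of $e$. Let $L$ be the neighbourhood obtained from
the sets $Y_j$ themselves. Call $j$ \emph{large} if $Y_j$ is infinite and
$|L[Z]|=2^{|Y_j|}$ for some $Z\subseteq Y_j$. Let $Z_j$ be such a set if $j$
is large, and let $Z_j=\{c_j\}$ otherwise. Let $Q$ be the
neighbourhood~\eqref{eq:stabilizer} for these sets $Z_j$.

We define $M_\alpha$ by recursion. At stage $\alpha<\kappa$, fix
$j=j(\alpha)$ with $\mu=|Y_j|>|\alpha|$. We seek a nonempty
$M_\alpha\subseteq W^4$ such that $M_\alpha[Z_j]$ consists of subsets of
$Y_j$ and
\begin{equation}\label{eq:new}
 M_\alpha[Z_j]\ne(hM_\beta)[Z_j]\qquad(\beta<\alpha,\ h\in L).
\end{equation}
The family $(hM_\beta)[Z_j]$ is the image of $M_\beta[Z_j]$ under
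$\varphi_h$, and $\varphi_h(Y_j)=Y_j$. So we need only consider those
$\beta$ for which $M_\beta[Z_j]$ consists of subsets of $Y_j$. When
$Z_j=\{c_j\}$, we identify $M[Z_j]$ with $M\cdot c_j$. Every nonempty subset
of $Y_j$ has this form for some $M\subseteq W^4$.

\textbf{Case 1:} $\mu$ is finite.
Since $\alpha<\mu$, we can choose $M_\alpha$ so that $|M_\alpha\cdot c_j|$
differs from all $|M_\beta\cdot c_j|$, $\beta<\alpha$.

\textbf{Case 2:} $\mu$ is infinite and $j$ is not large.
Each $\beta$ excludes the members of $L[M_\beta\cdot c_j]$, which are fewer
than $2^\mu$ subsets of $Y_j$. K\"onig's theorem gives $\cf(2^\mu)>\mu$
\cite[Corollary~5.12]{Jech03}. As $|\alpha|<\mu$, fewer than $2^\mu$ subsets
are excluded altogether, and a nonempty one remains.

\textbf{Case 3:} $j$ is large.
Each of the $2^{2^\mu}$ nonempty subfamilies of $L[Z_j]$ equals $M[Z_j]$ for
some $M\subseteq L$. Each $\beta$ excludes at most $|\Sym(Y_j)|=2^\mu$ of
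them, so one remains.

This completes the recursion. Suppose that the two inclusions in the
statement hold with $\alpha\ne\beta$. Since $L$ is symmetric, we may assume
$\beta<\alpha$. Put $j=j(\alpha)$. We have $hM_\beta\subseteq M_\alpha Q$
and $M_\alpha\subseteq hM_\beta Q$, and $\varphi_q(Z_j)=Z_j$ for $q\in Q$.
Hence $(hM_\beta)[Z_j]=M_\alpha[Z_j]$, contrary to~\eqref{eq:new}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:plus}, only $\tau^{\SIN}\subseteq\tau^{++}$ needs proof.
Let $V$ be a $\tau$-neighbourhood of $e$, and use the above setting for a
pseudometric $d$ with $B_3\subseteq V$.

Join distinct points $c,c'\in C$ by an edge if $c'\in W\cdot c$. This graph
has a proper colouring $\chi:C\to\kappa$. Indeed, for finite $\kappa$ all
degrees are less than $\kappa$, and for infinite $\kappa$ every component
has at most $\kappa$ vertices. Take $L$, $Q$ and the sets $M_\alpha$ from
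Lemma~\ref{lem:markers}, and put
\[
 M=\bigcup_{c\in C}cM_{\chi(c)}.
\]
Lemma~\ref{lem:plus}, applied to $\tau^+$, gives a symmetric
$\tau^{++}$-neighbourhood $U\subseteq W$ of $e$ with $UC\subseteq CL$ and
$UM\subseteq MQ$.

Let $u\in U$ and $c\in C$. Then $uc=c'h$, where $c'=\varphi_u(c)$ and
$h\in L$. For $m\in M_{\chi(c)}$, we can write $c'hm=ucm=c''m'q$ with
$c''\in C$, $m'\in M_{\chi(c'')}$ and $q\in Q$. Since
\[
 c'^{-1}c''=hmq^{-1}m'^{-1}\in W^{10}\subseteq B_{1/3},
\]
we have $c''=c'$. Thus $hM_{\chi(c)}\subseteq M_{\chi(c')}Q$. In the same
way, $u^{-1}c'=ch^{-1}$ gives $h^{-1}M_{\chi(c')}\subseteq M_{\chi(c)}Q$.
Hence $\chi(c')=\chi(c)$, and $c'=c$ because $\chi$ is proper.
By~\eqref{eq:net}, $g^{-1}Ug\subseteq B_3\subseteq V$ for all $g\in G$.
Therefore $\bigcap_{g\in G}gVg^{-1}$ is a $\tau^{++}$-neighbourhood of $e$.
\end{proof}

\begin{example}\label{ex:onestep}
\emph{There is a second countable locally compact group with
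$\tau^+\ne\tau^{\SIN}$.}
Define $X_k=\bigoplus_{i=1}^k\mathbb Z/n_i\mathbb Z$ recursively, with
$n_1=2$ and $n_{k+1}>k^{|X_k|^{|X_k|}}$, and put $X=\bigcup_kX_k$. Let $G$
be the group of permutations $g$ of $X$ such that $g(x+X_k)=g(x)+X_k$ for
all $x$ and $k$. Let $\tau$ be the topology of pointwise convergence. The
stabilizer of $0$ is compact and open. Its conjugates have trivial
intersection, since $G$ contains the translations. So $\tau^{\SIN}$ is
discrete.

Let $U$ be a $\tau^+$-neighbourhood of $e$. Each member of $\LUC(G,\tau)$ is
a uniform limit of finite-valued functions that depend only on $g|_{X_m}$
for some $m$. Hence there are $m$ and a finite colouring $\chi$ of the maps
$X_m\to X$ such that $U$ contains every $u\in G$ with
\[
 \chi(ug|_{X_m})=\chi(g|_{X_m})\qquad(g\in G).
\]
Let $k$ exceed both $m$ and the number of colours. To each $t$ in the
summand $\mathbb Z/n_{k+1}\mathbb Z$, assign the colouring
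$s\mapsto\chi(t+s)$ of the maps $s:X_m\to X_k$. There are fewer than
$n_{k+1}$ such colourings, so two distinct elements $t,t'$ receive the same
one. Let $u$ interchange $t+x$ and $t'+x$ for all $x\in X_k$, and fix all
other points. Then $u\in G\setminus\{e\}$. The range of each $g|_{X_m}$ lies
in a single coset of $X_k$, so $u\in U$. Thus $\tau^+$ is not discrete.
\end{example}

The number of steps in Theorem~\ref{thm:two}, like the exponent in
Theorem~\ref{thm:square}, is therefore the least possible.

\begin{thebibliography}{99}

\bibitem{AT08}
A.~Arhangel'skii and M.~Tkachenko,
\emph{Topological Groups and Related Structures},
Atlantis Press, Paris, 2008.

\bibitem{Babai78}
L.~Babai,
\emph{Infinite digraphs with given regular automorphism groups},
J. Combin. Theory Ser. B \textbf{25} (1978), 26--46.

\bibitem{BB10}
A.~Bareche and A.~Bouziad,
\emph{Itzkowitz's problem for groups of finite exponent},
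arXiv:1003.3814 (2010).

\bibitem{Bouziad19}
A.~Bouziad,
\emph{On proximal fineness of topological groups in their right uniformity},
arXiv:1904.12525 (2019).

\bibitem{BT07}
A.~Bouziad and J.-P.~Troallic,
\emph{Problems about the uniform structures of topological groups},
in: Open Problems in Topology II, Elsevier, Amsterdam, 2007.

\bibitem{Hernandez00}
S.~Hern\'andez,
\emph{Topological characterization of equivalent uniformities in topological
groups}, Topology Proc. \textbf{25} (2000).

\bibitem{Hingano}
S.~Hingano,
\emph{On uniformities and uniformly continuous functions on factor-spaces of
topological groups}, arXiv:math/0410624 (2004).

\bibitem{Jech03}
T.~Jech, \emph{Set Theory}, 3rd ed., Springer, Berlin, 2003.

\bibitem{MNP97}
M.~Megrelishvili, P.~Nickolas and V.~Pestov,
\emph{Uniformities and uniformly continuous functions on locally connected
groups}, Bull. Austral. Math. Soc. \textbf{56} (1997), 279--283.

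\bibitem{MPU01}
M.~Megrelishvili, V.~Pestov and V.~Uspenskij,
\emph{A note on the precompactness of weakly almost periodic groups},
in: Nuclear Groups and Lie Groups, Heldermann, Lemgo, 2001.

\bibitem{PXYa}
D.~Peng, L.-H.~Xie and J.~Yang,
\emph{Countable uniformly discrete sets in functionally balanced groups},
arXiv:2608.12494 (2026).

\bibitem{PXYb}
D.~Peng, L.-H.~Xie and J.~Yang,
\emph{The answer about Itzkowitz's Problems on FSIN groups},
arXiv:2609.07438 (2026).

\end{thebibliography}

\end{document}
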